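\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\ps{\psi}
\def\om{\omega}
\def\Om{\Omega}
\def\p{\partial}
\def\x{\times}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\dd{{\mathsf d}}
\let\on=\operatorname
\let\mc=\mathcal
\newcommand{\ud}{\,\mathrm{d}}

\title{Rough Euler Geodesics with Smooth Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

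\begin{document}

\begin{abstract}
Let $\ph(t)$ be a geodesic of the $L^2$-metric on the group of volume-preserving $H^q$-diffeomorphisms of the flat three-torus, that is, a solution of the incompressible Euler equations. We show that $\ph$ need not be as smooth as its endpoints: for every $q>5/2$ there is a geodesic with $\ph(0)=\on{Id}$ and $\ph(1)\in C^\infty$, such that no $\ph(t)$ with $0<t<1$ lies in a Sobolev space of order greater than $q$. The geodesic is built from infinitely many trapped waves, whose displacements vanish at both ends of the time interval.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of the two-point boundary value problem for ideal fluids. By \cite{Arnold1966} the particle maps of an ideal fluid form a geodesic of the $L^2$-metric on the group of volume-preserving diffeomorphisms. On the Sobolev completion $\mc D^q_{\on{vol}}(M)$, with $q>\dim M/2+1$, the geodesic equation is a smooth ODE, and each geodesic is as smooth as its initial position and velocity \cite{Ebin1970}. One would like to know whether it is also as smooth as its two endpoints. This question was posed for right-invariant metrics by Bruveris \cite[Sect.~5]{Bruveris2017} and for the Euler equations by Heslin \cite{Heslin2021}.

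The answers obtained in the literature are affirmative. Geodesics of Sobolev metrics that stay near the identity were treated in \cite{Constantin2003} on the circle and in \cite{Kappeler2008} on the two-torus. In \cite{Bruveris2017} equivariance was used to cover any right-invariant metric with a smooth exponential map, provided the endpoints are nonconjugate. In \cite{Heslin2021} this hypothesis was removed, for large $q$, for Sobolev metrics on tori, for the Euler equations on $\T^2$, and for translation invariant swirl-free flows on $\T^3$. General three-dimensional flows, for which the exponential map is not Fredholm \cite{Ebin2006}, were left open. For other aspects of the two-point problem see \cite{Khesin2023, Drivas2026}.

We show that in dimension three the answer is negative. Smoothness of the endpoints does not improve the Sobolev order of the geodesic at all.

\begin{theorem*}
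Let $q>\frac52$. There exists a geodesic $\ph:[0,1]\to\mc D^q_{\on{vol}}(\T^3)$ such that $\ph(0)=\on{Id}$, $\ph(1)$ is a $C^\infty$-diffeomorphism, and $\ph(t)\notin H^r$ for all $0<t<1$ and $r>q$. Its Eulerian velocity does not lie in $H^r$ for any $t\in[0,1]$ and $r>q$.
\end{theorem*}

Here $\T^3$ is the flat torus, there is no external force, and $q$ is any real number in the range where the exponential map is defined. Taking the product with the identity map gives examples on $\T^d$ for all $d\geq3$ and $q>\frac d2+1$. The proof also shows that there is no a priori estimate, whatever loss of derivatives is allowed.

\begin{corollary*}
Let $q>\frac52$. There are $C^\infty$-geodesics $\ph_j:[0,1]\to\mc D^q_{\on{vol}}(\T^3)$ starting at $\on{Id}$, whose endpoints $\ph_j(1)$ converge in $C^\infty$ and whose initial velocities converge in $H^q$, but are unbounded in $H^r$ for every $r>q$.
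\end{corollary*}

The starting point is Preston's observation \cite{Preston2006, Preston2008} that in three dimensions conjugate points can be detected by an ODE along a single particle path. Suppose that time $1$ is conjugate in this local sense for all particles on a circle $\ga$, and that this holds to infinite order in the transversal directions. A perturbation of the flow, small in $C^\infty$, then creates a waveguide next to $\ga$. It traps a wave of frequency $\la$ and amplitude $\la^{-K}$, whose displacement vanishes at $t=0$ and $t=1$ to high order in $\la^{-1}$. Adding this wave makes the geodesic rougher and hardly changes its endpoint. The pressure is nonlocal, so each wave disturbs the condition along $\ga$. We restore the condition exactly, which allows us to repeat the construction infinitely often.

Several of the tools are borrowed. The waves are a variant of Gaussian beams \cite{Ralston1982}, the reduction to a scalar equation is a Grushin problem \cite{Sjostrand2007}, and the nonlinear correction follows the pattern of bifurcation from a simple eigenvalue \cite{Crandall1971}. The use of equivariance to gain spatial regularity is taken from \cite{Bruveris2017}.

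In Sect.~\ref{sec:euler} we collect facts about the Euler equations. The condition along $\ga$ is formulated in Sect.~\ref{sec:conj}, and in Sect.~\ref{sec:jets} we show how to restore it. The waveguide is constructed in Sect.~\ref{sec:guide} and the theorem is proven in Sect.~\ref{sec:main}.

\subsection*{Note}
We fix $q>\frac52$ and $s$ with $\frac52<s<\min(q,3)$. Points of $\T^3=\R^3/2\pi\Z^3$ are written $(x,z)$ with $x\in\T^2$, and $\ga=\{x=0\}$. A function \emph{vanishes to order $N$} if its derivatives of order $\leq N$ vanish on $\ga$. It is \emph{flat} if this holds for all $N$. An object is \emph{symmetric} if it is invariant under the reflection $z\mapsto-z$. We put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and for $0<h\leq1$ we write $H^m_h$ for $H^m$ with the norm $\|\langle hD\rangle^mf\|_{L^2}$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on the asymptotic parameters $h,\de,\la$.

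\section{The Euler Equations in Lagrangian Form}
\label{sec:euler}

Let $H^s_\si$ be the space of divergence-free $H^s$-vector fields and $\mathbb P$ the $L^2$-orthogonal projection onto divergence-free fields. Geodesics are the solutions of
\begin{equation}
\label{eq:euler}
D\ph^T\ddot\ph+\nabla P=0\,,\qquad \det D\ph=1\,,
\end{equation}
where $P$ is the pressure composed with $\ph$. We denote by $\ph_u$ the solution with $\ph(0)=\on{Id}$ and $\dot\ph(0)=u$, and by $\mc U\subseteq H^s_\si$ the set of all $u$ for which it exists on $[0,1]$. The following is the smoothness of the geodesic spray, combined with persistence of regularity.

\begin{lemma}[{\cite{Ebin1970, Inci2013, Kato1988}}]
\label{lem:EM}
The set $\mc U$ is open. For all $r\geq s$ and $j\in\mathbb N$ the map $u\mapsto\ph_u-\on{Id}$ is smooth from $\mc U\cap H^r$ to $C^j([0,1],H^r)$.
\end{lemma}

For functions on $\T^3$ with values in a Hilbert space $\mathsf H$ and a base exponent $r\geq0$ let
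\[
|f|_{l,h}=\sum_{|\be|\leq l}\|(h\p)^\be f\|_{H^r}\,,\qquad\text{so that}\qquad
\|f\|_{H^{r+l}_h}\lesssim|f|_{l,h}\lesssim h^{-r}\|f\|_{H^{r+l}_h}\,.
\]
For vector fields and diffeomorphisms the base exponent is $s$. The next lemma is a version of \cite[Sect.~3]{Bruveris2017} with uniform bounds.

\begin{lemma}
\label{lem:uniform}
Let $F:\mc U\to H^r(\T^3,\mathsf H)$ be smooth and commute with translations, and let $l\in\mathbb N$. Then $F:\mc U\cap H^{s+l}\to H^{r+l}$ is smooth. Each $u\in\mc U$ has an $H^s$-neighbourhood, on which $DF(v)$ and $D^2F(v)$ are bounded with respect to the norms $|\cdot|_{l,h}$, uniformly in $h$, as long as $|v|_{l,h}$ stays bounded.
\end{lemma}

\begin{proof}
Differentiating the equivariance identity expresses $(h\p)^\be F(v)$ as a sum of terms
$D^jF(v)\big((h\p)^{\be_1}v,\dots,(h\p)^{\be_j}v\big)$ with $\be_1+\dots+\be_j=\be$. The derivatives of $F$ up to order $l+2$ are bounded on a neighbourhood of $u$.
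\end{proof}

For $u\in\mc U$ we put
\[
A=D\ph_u\,,\qquad g=A^TA\,,\qquad\om=\on{curl}u\,,\qquad LY=-\p_t(g\dot Y)-\om\x\dot Y\,.
\]
Conservation of vorticity says that $(A^T\dot A-\dot A^TA)Y=\om\x Y$ for all $t$. If $u$ is smooth and $y=AY$, it follows that
\[
Dy^T\ddot\ph_u+A^T\ddot y=-LY+\nabla(y\cdot\ddot\ph_u)\,,\qquad\on{tr}(A^{-1}Dy)=\on{div}Y\,.
\]
Hence for $\ph=\ph_u+y$ the equations \eqref{eq:euler} take the form
\begin{equation}
\label{eq:lin}
LY+\nabla p=f\,,\qquad\on{div}Y=\dd\,,
\end{equation}
with
\begin{equation}
\label{eq:nonlin}
f=Dy^T\ddot y\,,\qquad\dd=1+\on{div}Y-\det(A+Dy)\,.
\end{equation}
We regard $f$ as the one-form $\sum\ddot y^i\ud y^i$ and $\dd$ as a three-form. The latter is a sum of wedge products of the $\ud\ph_u^i$ and $\ud y^i$, each containing at least two of the $\ud y^i$. In particular it is exact.

\begin{lemma}
\label{lem:linear}
Let $u\in\mc U$ be smooth.
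\begin{enumerate}
\item If $f,\dd$ are smooth, $\dd$ has mean zero for all $t$ and $\dd(0)=\dot\dd(0)=0$, then \eqref{eq:lin} has a unique solution $Y$ with $Y(0)=\dot Y(0)=0$. For each $j$ the solution is a smooth $C^j$-valued function of $(u,f,\dd)$ in Sobolev norms of sufficiently high order.
\item The derivative of $u\mapsto\ph_u$ in the direction $v$ is $AY$, where $Y(t)$ is obtained from $v$ by a smooth family of classical pseudodifferential operators of order $0$. The principal symbol maps $v\in\xi^\perp$ to the solution of
\begin{equation}
\label{eq:symbol}
g\dot Y+\om\x Y\in v+\mathbb C\xi\,,\qquad\xi\cdot Y=0\,,\qquad Y(0)=0\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Lambda=\mathbb Pg\mathbb P+1-\mathbb P$ is positive and elliptic of order $0$, so its inverse is pseudodifferential of order $0$. For (1) subtract $\nabla\Delta^{-1}\dd$ from $Y$ and apply $\mathbb P$. This gives a linear ODE with bounded coefficients in each Sobolev space. For (2) we integrate the homogeneous equation once and obtain
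\begin{equation}
\label{eq:Y}
\dot Y=\Lambda^{-1}\big(v-\mathbb P(\om\x Y)\big)\,,\qquad Y(0)=0\,.
\end{equation}
The homogeneous components of the symbol of the solution operator are found recursively from linear ODEs, the first being \eqref{eq:symbol}. The remainder is smoothing by Duhamel's formula; compare \cite{Shvydkoy2006}.
\end{proof}

\section{Local Conjugate Points}
\label{sec:conj}

The operator $L$ contains no spatial derivatives. At a given point it is determined by $X=(g,\om)$, an element of the Hilbert space $\mathsf X=H^1([0,1],\on{Sym}_3)\x\R^3$. We write $X_u:\T^3\to\mathsf X$ for the function defined by $u$. With Dirichlet conditions at $t=0,1$ the operator $L$ is self-adjoint, with quadratic form
\[
\langle LY,Y\rangle=\int_0^1g(\dot Y,\dot Y)+\om\cdot(Y\x\dot Y)\ud t\,.
\]
For $\al\in\R^2$ we parametrise the kernel of $\ud z+\al\cdot\ud x$ by $B_\al Y'=(Y',-\al\cdot Y')$ and put
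\[
M(X,\al)=B_\al^*LB_\al:H^1_0([0,1],\R^2)\to H^{-1}([0,1],\R^2)\,.
\]
Preston's local criterion for a conjugate point is that $M$ has a kernel.

\subsection{A vortex}
Let $0<r_0<1$ and $r=|x+r_0e_1|$. We choose $\Om\in C^\infty_c(0,2r_0)$ with $\Om=\pi(1-r_0^4/2r^4)^{1/2}$ near $r_0$. Let $\bar u$ be the horizontal vector field that rotates the cylinder of radius $r$ about the axis $r=0$ with angular velocity $\Om(r)$. It is a smooth, symmetric, stationary solution of the Euler equations. Near $\ga$ the shear $\ka=r\Om'$ satisfies
\begin{equation}
\label{eq:epicyclic}
4\Om^2+2\Om\ka=4\pi^2\,,\qquad0<\Om<\pi\,,\qquad\ka>0\,.
\end{equation}
Let $\Om_0,\ka_0$ be the values on $\ga$. Define $X_{\ka,b}\in\mathsf X$ by
\[
g=\Sigma^T\Sigma\,,\qquad\Sigma=\on{Id}+t(\ka e_2+be_3)\otimes e_1\,,\qquad\om=(2\Om_0+\ka)e_3-be_2\,.
\]
On $\ga$ the function $X_{\bar u}$ has the constant value $\bar X=X_{\ka_0,0}$. For $X_{\ka,b}$ we substitute $y=\Sigma Y$ and integrate by parts to get
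\begin{equation}
\label{eq:form}
\langle LY,Y\rangle=\int_0^1\dot y_1^2-(4\Om_0^2+2\Om_0\ka)y_1^2+(\dot y_2+2\Om_0y_1)^2+\dot y_3^2\ud t\,.
\end{equation}

An element of the kernel of $M(\bar X,0)$ therefore satisfies $\dot y_2+2\Om_0y_1=k$ and $\ddot y_1+4\pi^2y_1=2\Om_0k$ for some constant $k$. The boundary conditions give $k=2\Om_0\int y_1=k\Om_0^2/\pi^2$, hence $k=0$. So the kernel is spanned by
\[
\bar e=(y_1,\,y_2-\ka_0ty_1)\,,\qquad y_1=\sin2\pi t\,,\qquad y_2=\tfrac{\Om_0}\pi(\cos2\pi t-1)\,.
\]
The only zeros of $\bar e$ are $t=0$ and $t=1$, and they are simple.

Let $\Pi$ be the $L^2$-orthogonal projection onto $\bar e^\perp$. For $(X,\al)$ near $(\bar X,0)$ the operator $\Pi M\Pi$ is invertible on $\bar e^\perp$, and we define
\begin{equation}
\label{eq:schur}
e=\bar e-(\Pi M\Pi)^{-1}\Pi M\bar e\,,\qquad\mu(X,\al)=\langle Me,\bar e\rangle\,.
\end{equation}
The function $\mu$ is analytic and vanishes precisely where $M$ has a kernel. Since $Me$ is a multiple of $\bar e$, the ODE shows that $e$ is $C^1$-close to $\bar e$. Thus $e$ has no zeros in $(0,1)$.

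\begin{lemma}
\label{lem:mu}
The Hessian $\p_\al^2\mu(\bar X,0)$ is positive definite, and for $X$ near $\bar X$ the function $\mu(X,\cdot)$ has a unique critical point $\mathsf a(X)$ near $0$. Denote the critical value by $\mathsf w(X)$. Then the derivative of $(\ka,b)\mapsto(\mathsf w,\mathsf a_2)(X_{\ka,b})$ at $(\ka_0,0)$ is invertible.
\end{lemma}

\begin{proof}
In this proof $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the inner product $\int\dot f_1\dot f_2\ud t$. In \eqref{eq:form} the parameters $b$ and $\al$ only enter through $y_3=(bt-\al_1)Y_1-\al_2Y_2$. Therefore
\[
\mu(X_{\ka_0,b},\al)=\|(bt-\al_1)\bar e_1-\al_2\bar e_2\|^2+O(b^4+|\al|^4)\,.
\]
As $\bar e_1,\bar e_2$ are linearly independent, the Hessian is positive definite. Moreover $\p_b\mathsf w=0$, and $\p_b\mathsf a_1\,\bar e_1+\p_b\mathsf a_2\,\bar e_2$ is the orthogonal projection of $t\bar e_1$ onto the span of $\bar e_1,\bar e_2$. Suppose $\p_b\mathsf a_2=0$. Since $f=(t-\frac12)y_1$ is orthogonal to $\bar e_1=y_1$, it would also be orthogonal to $\bar e_2$. But
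\[
(f,\bar e_2)=(f,y_2)-\ka_0\|f\|^2=-\tfrac12\Om_0-\ka_0\|f\|^2<0\,.
\]
Finally, $\mu(X_{\ka,0},\cdot)$ is even, so $\p_\ka\mathsf a=0$, and \eqref{eq:form} gives $\p_\ka\mathsf w=-2\Om_0\int y_1^2\neq0$.
\end{proof}

\subsection{The map $\Phi$}
We multiply $\mathsf w$ and $\mathsf a$ by a bump function, equal to $1$ near $\bar X$, so that they are defined on $\mathsf X$ with all derivatives bounded. For $u\in\mc U$ let
\[
W(u)=\mathsf w(X_u)\,,\qquad\al_u=\mathsf a(X_u)\,,\qquad\theta_u=\ud z+\al_u\cdot\ud x\,.
\]
We define $\Theta(u)$ by $\theta_u\wedge\ud\theta_u=\Theta(u)\ud x_1\wedge\ud x_2\wedge\ud z$ and set
\[
\Phi=(W,\Theta):\mc U\to H^{s-1}\x H^{s-2}\,.
\]
Composition with $\mathsf w$ and $\mathsf a$ is smooth on $H^{s-1}(\T^3,\mathsf X)$, because $s-1>\frac32$. So $\Phi$ is smooth, and it commutes with translations. If $u$ is symmetric and close to $\bar u$, then near $\ga$ the function $W(u)$ is even in $z$, while $\al_u$ and $\Theta(u)$ are odd.

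Where $W=0$, time $1$ is a local conjugate time for the covector $\theta_u$, and this covector is a double characteristic. Where $\Theta=0$, the form $\theta_u$ is integrable.

\begin{lemma}
\label{lem:Phi}
We have $\Phi(\bar u)=0$ near $\ga$. For smooth $u$ the components of $D\Phi(u)$ are pseudodifferential operators of orders $1$ and $2$. Their principal symbol $\si_u(\xi):\xi^\perp\to\mathbb C^2$ at a point depends only on the value of $X_u$ there, and does so continuously. The symbol $\bar\si$ belonging to $\bar X$ is invertible at $\xi=e_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:epicyclic} the computation of the kernel applies, after a rotation, at all points near $\ga$. There $\mu(X_{\bar u},\cdot)$ is even and vanishes at $0$. Hence $W(\bar u)=0$ and $\al_{\bar u}=0$.

With $Y$ as in Lem.~\ref{lem:linear}(2), the derivative of $X_u$ in the direction $v$ is
\begin{equation}
\label{eq:dX}
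\big(DY^Tg+g\,DY+(Y\cdot\nabla)g,\ \on{curl}v\big)\,.
\end{equation}
This gives the second and third assertions. For $\bar X$, $\xi=e_1$ and $v=(0,v_2,v_3)$ the solution of \eqref{eq:symbol} is $Y=tv$. The principal symbol of \eqref{eq:dX} is then $i(v_2\p_\ka+v_3\p_b)X_{\ka,b}$. As $\al_{\bar u}=0$, the principal part of $D\Theta(\bar u)$ is $\p_1D\al_2-\p_2D\al_1$. Thus
$\bar\si(e_1)v=(v_2\p_\ka+v_3\p_b)(i\mathsf w,-\mathsf a_2)$, and Lem.~\ref{lem:mu} applies.
\end{proof}

\section{Prescribing $\Phi$ along a Circle}
\label{sec:jets}

Fix an even function $0\neq\chi\in C_c^\infty(\R^2)$, $\chi\geq0$, supported in the unit discs around $\pm\varrho e_1$. We take $\varrho$ so large that $\bar\si(\xi)$ is invertible on the support of the symbol $\chi(\xi_x/\langle\xi_z\rangle)$. We write $\chi_h$ for the Fourier multiplier $\chi(hD_x/\langle hD_z\rangle)$.

Next we fix a small $H^s$-ball $\mc O\subset\mc U$ around $\bar u$ and a thin tube around $\ga$. We choose them such that for $u\in\mc O$ and points in the tube the bump function is $1$ near $X_u$, the Hessian $\p_\al^2\mu$ is positive definite, $e$ has no zeros in $(0,1)$, and
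\begin{equation}
\label{eq:close}
\big\|w(\xi)\,\si_u(\xi)\bar\si(\xi)^{-1}w(\xi)^{-1}-\on{Id}\big\|\leq\tfrac12\,,\qquad w(\xi)=\on{diag}(\langle\xi\rangle^{-1},\langle\xi\rangle^{-2})\,,
\end{equation}
on the support of $\chi(\xi_x/\langle\xi_z\rangle)$. For $N\in\mathbb N\cup\{\infty\}$ let
\[
\mc C_N=\{u\in\mc O\,:\,u\text{ is smooth and symmetric, }\Phi(u)\text{ vanishes to order }N\}\,.
\]
By Lem.~\ref{lem:Phi} we have $\bar u\in\mc C_\infty$. It is essential that $\mc O$ does not depend on $N$.

\begin{proposition}
\label{prop:tune}
Let $u\in\mc O$ be smooth and symmetric, $N\in\mathbb N$, $m=s+l>N+3$ with $l\in\mathbb N$, and $J\geq6$. Let $u_h$, $h\to0$, be smooth symmetric fields with $|u_h-u|_{j,h}\to0$ for all $j$. Assume that $\Phi(u_h)$ agrees to order $N$ with a pair of functions whose $H^m_h$-norm is $O(h^J)$. Then for small $h$ there exist $u_h'\in\mc C_N$ with $\|u_h'-u_h\|_{H^m_h}=O(h^J)$.
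\end{proposition}

\begin{proof}
Let $\mc F=H_h^{m-1}\x H_h^{m-2}$ and $\Phi_h=(hW,h^2\Theta)$. The pairs vanishing to order $N$ form a closed subspace of $\mc F$. Let $\mc Z$ be its orthogonal complement and $\mathsf p$ the orthogonal projection onto $\mc Z$. The operator
\[
R=\bar\si(hD)^{-1}\chi_h^2:\mc Z\to H^m_h
\]
is bounded uniformly in $h$ and takes values in real divergence-free fields. We will solve $\mathsf p\Phi_h(u_h+Rf)=0$ for $f\in\mc Z$.

{\bfseries Step 1.} The operator $\mathsf pD\Phi_h(u)R$ is uniformly invertible on $\mc Z$. \\
Let $f=(f_1,f_2)\in\mc Z$. For fixed $\xi_z$ the Fourier coefficients of $\langle hD\rangle^{2(m-j)}f_j$ are given by a polynomial $Q$ of degree $\leq N$ in $\eta=h\xi_x/\langle h\xi_z\rangle$. We have $\langle h\xi\rangle=\langle h\xi_z\rangle\langle\eta\rangle$. So the contributions of $\xi_z$ to $\|f_j\|^2$ and $\|\chi_hf_j\|^2$ are, up to a common factor, Riemann sums of mesh at most $h$ for
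\[
\int|Q|^2\langle\eta\rangle^{-2(m-j)}\ud\eta\qquad\text{and}\qquad\int\chi^2|Q|^2\langle\eta\rangle^{-2(m-j)}\ud\eta\,.
\]
Both integrals are positive definite forms on a finite-dimensional space. Hence $\|f\|_{\mc F}\lesssim\|\chi_hf\|_{\mc F}$ for small $h$.

Let $\vartheta$ be a cutoff function supported in the tube, with $0\leq\vartheta\leq1$ and $\vartheta=1$ near $\ga$. As $f$ is orthogonal to all pairs vanishing near $\ga$, we may replace $D\Phi_h(u)R$ in $\langle D\Phi_h(u)Rf,f\rangle_{\mc F}$ by $\vartheta D\Phi_h(u)R+(1-\vartheta)\chi_h^2$. We conjugate this operator by the weights defining $\mc F$. By \eqref{eq:close} the result is a semiclassical operator with principal symbol $\chi^2(\on{Id}+\mc E)$, where $\|\mc E\|\leq\frac12$. The semiclassical calculus \cite{Zworski2012} gives
\[
\langle D\Phi_h(u)Rf,f\rangle_{\mc F}\geq\big(\tfrac12-o(1)\big)\|\chi_hf\|_{\mc F}^2-O(h)\|f\|_{\mc F}^2\gtrsim\|f\|^2_{\mc F}\,,
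\]
and the claim follows from the Lax--Milgram lemma.

{\bfseries Step 2.} Existence of $f$. \\
By Lem.~\ref{lem:uniform} and Sobolev embedding, $(h\p)^\be(X_{u_h}-X_u)\to0$ uniformly for each $\be$. So the multiplication operators that occur in \eqref{eq:Y}, in $h$ times \eqref{eq:dX} and in the derivatives of $\mathsf w,\mathsf a$ change by $o(1)$ on each $H^r_h$, when $u$ is replaced by $u_h$. For $u$ itself these operators, as well as $\mathbb P$ and $\Lambda^{-1}$, are uniformly bounded on $H^r_h$. Therefore $D\Phi_h(u_h)-D\Phi_h(u)\to0$ in $\mc L(H^m_h,\mc F)$, and $\mathsf pD\Phi_h(u_h)R$ is uniformly invertible as well.

By Lem.~\ref{lem:uniform} the second derivative of $f\mapsto\Phi_h(u_h+Rf)$ is $O(h^{-2s})$ on balls of radius $O(h^J)$. We have $\|\mathsf p\Phi_h(u_h)\|=O(h^J)$ and $J>2s$. The contraction principle yields a solution $f=O(h^J)$. It is locally unique and depends smoothly on $u_h\in H^m$.

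{\bfseries Step 3.} The field $u_h'=u_h+Rf$ is symmetric and smooth. \\
The equation is equivariant under the reflection and under the translations $\mathsf t_y$ in the $z$-direction. Uniqueness implies that $Rf$ is symmetric, and that $\mathsf t_yf$ is the solution belonging to $\mathsf t_yu_h$ for small $y$. Since $u_h$ is smooth, so is the curve $y\mapsto\mathsf t_yf$. Thus all $z$-derivatives of $f$ lie in $\mc F$. On the Fourier support of $Rf$ we have $|h\xi_x|\lesssim\langle h\xi_z\rangle$, and so $Rf\in C^\infty$.
\end{proof}

\begin{corollary}
\label{cor:tune}
\begin{enumerate}
\item For smooth symmetric $u\in\mc O$ and $N\in\mathbb N$ there is a continuous linear map $R_N$ from smooth pairs $F$ to smooth divergence-free fields, such that $D\Phi(u)R_NF-F$ vanishes to order $N$. If $F_1$ is even and $F_2$ is odd in $z$ near $\ga$, then $R_NF$ is symmetric.
\item For $N\geq5$ the set $\mc C_\infty$ is dense in $\mc C_N$ in the $H^N$-norm.
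\end{enumerate}
\end{corollary}

\begin{proof}
For (1) fix a small $h$ and put $R_NF=R(\mathsf pD\Phi_h(u)R)^{-1}\mathsf p(hF_1,h^2F_2)$. Symmetry and smoothness follow as in step 3, and continuity from the closed graph theorem.

For (2) let $u\in\mc C_N$. If we cut off $\Phi(u)$ at distance $h$ from $\ga$, we get a pair that is $O(h^{N+1})$ in each $H^m_h$. We apply Prop.~\ref{prop:tune} to $u_h=u$, with $N+1$ in place of $N$. This gives $u_h'\in\mc C_{N+1}$ with $\|u_h'-u\|_{H^N}=O(h)$. Repeating this with errors at most $2^{-j}\ep$ in $H^{N+j}$ produces a sequence that converges in $C^\infty$ to an element of $\mc C_\infty$.
\end{proof}

\section{A Waveguide}
\label{sec:guide}

In this section we fix $u\in\mc C_\infty$ and $N\in\mathbb N$.

\subsection{Coordinates}
Near $\ga$ we define a function $Z$ by requiring that $Z=z$ on $\ga$, and that $Z$ is constant along those lifts of the rays $\ep\mapsto\ep x$ which are tangent to $\ker\theta_u$. In the coordinates $(x,Z)$ the form $\theta_u$ is a multiple of $\ud Z+\tilde\al\cdot\ud x$ with $x\cdot\tilde\al=0$. Since $\Theta(u)$ is flat, a lowest order term in the Taylor series of $\tilde\al$ at $x=0$ would be closed. A closed homogeneous one-form that annihilates the radial field is zero. So $\tilde\al$ is flat, and
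\[
\ud Z=\rho\,(\ud z+\al_Z\cdot\ud x)\,,\qquad\rho=1\text{ on }\ga\,,\qquad\al_Z-\al_u\text{ flat}\,.
\]
The function $Z$ is odd in $z$. If we replace $Y$, $\dd$ and $L$ by $\rho^{-1}Y$, $\rho^{-1}\dd$ and $\rho L$, then \eqref{eq:lin} keeps its form in the new coordinates. From now on we use these near $\ga$ and write $z$ for $Z$.

\subsection{Reduction to a scalar equation}
\label{sec:reduction}
By a \emph{formal operator} we mean a series $\sum_{j\geq0}S_j\p_z^{-j}$, where $S_j$ is a differential operator in $x$ of order $\leq j$ with smooth coefficients. The coefficients may be operators acting on functions of $t$. Products and adjoints are defined by the Leibniz rule. Replacing each $S_j$ by its part of order $j$ and $\nabla_x\p_z^{-1}$ by $\eta\in\R^2$ gives a multiplicative symbol map with values in power series in $\eta$.

Consider \eqref{eq:lin} for a smooth background $U\in\mc O$. The divergence equation and the $z$-component of the first equation are solved by
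\[
Y=BY'+(0,\p_z^{-1}\dd)\,,\qquad BY'=(Y',-\p_z^{-1}\on{div}_xY')\,,\qquad p=\p_z^{-1}(f-LY)_z\,.
\]
What remains is $\mc MY'=\tilde f$, where $\mc M=B^*LB$, $B^*f=f_x-\nabla_x\p_z^{-1}f_z$ and $\tilde f=B^*(f-L(0,\p_z^{-1}\dd))$. The leading coefficient of $\mc M$ is $\rho M(X_U,\al_Z)$, so $\Pi\mc M\Pi$ has a formal inverse $\mc N$ on $\bar e^\perp$. With a scalar $a=a(x,z)$ we set
\[
Y'=(1-\mc N\Pi\mc M)(\bar ea)+\mc N\Pi\tilde f\,.
\]
Then $\Pi(\mc MY'-\tilde f)=0$, and only the pairing with $\bar e$ is left. We summarise this as follows. If $\dd$ vanishes at $t=0,1$ and
\begin{equation}
\label{eq:reduced}
\mc S_Ua=F_U(f,\dd)\,,\qquad\text{then}\qquad Y=I_Ua+G_U(f,\dd)
\end{equation}
solves \eqref{eq:lin} and vanishes at $t=0,1$. Here
\[
\mc S_Ua=\langle\mc M(1-\mc N\Pi\mc M)(\bar ea),\bar e\rangle\,,\qquad F_U(f,\dd)=\langle\tilde f-\mc M\mc N\Pi\tilde f,\bar e\rangle\,.
\]
All these operators are real and depend smoothly on $U$. They commute with the reflection if $U$ is symmetric. The leading term of $I_Ua$ is $(e(X_U,\al_Z)a,0)$. In $F_U$ and $G_U$ every term containing $f_z$ or $\dd$ carries a factor $\p_z^{-1}$.

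The scalar formal operator $\mc S_U=\sum S_j(U)\p_z^{-j}$ is self-adjoint. By \eqref{eq:schur} its symbol is the Taylor series of $\rho\,\mu(X_U,\al_Z+\eta/\rho)$. Let $U=u$ and compute modulo flat functions. Then $S_0=\rho W(u)=0$, and $S_1$ has order zero because $\al_u$ is a critical point. The leading term of $\mc S_u^*$ is now $-S_1\p_z^{-1}$, so $S_1=0$. It follows that $S_2$ is self-adjoint. Hence, modulo flat functions,
\begin{equation}
\label{eq:S}
\mc S_u=S_2\p_z^{-2}+S_3\p_z^{-3}+\cdots\,,\quad S_2=\on{div}_xc\nabla_x+c_0\,,\quad DS_0(u)=\rho\,DW(u)\,,
\end{equation}
with a positive definite matrix $c(x,z)$ and a real function $c_0$, both even in $z$. From now on $S_2$ denotes the operator given by this formula.

\subsection{The potential}
For a harmonic well some higher harmonics of the wave would be resonant. We therefore use
\[
V(\zeta)=|\zeta|^2+\varsigma|\zeta|^4-E_0\,,\qquad\zeta\in\R^2\,,
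\]
with $E_0$ chosen such that the lowest eigenvalue of $V-\Delta$ is $0$. We fix $\varsigma>0$ such that $V-n^{-2}\Delta$ is invertible for all integers $n\geq2$.

To see that this is possible, consider $|\zeta|^2+\varsigma|\zeta|^4-n^{-2}\Delta$ on functions of angular momentum $\ell$. Its eigenvalues are analytic in $\varsigma>0$. First order perturbation theory \cite[Sect.~XII.3]{Reed1978} gives their expansions as $\varsigma\to0$,
\[
\frac{2j}n+\varsigma\,\frac{3j^2-\ell^2+1}{2n^2}+o(\varsigma)\,,\qquad j=|\ell|+1,|\ell|+3,\dots
\]
In particular $E_0=2+2\varsigma+o(\varsigma)$. The two expansions agree only if $j=n$ and $n^2+\ell^2=1$. So only countably many $\varsigma$ have to be excluded.

For small $\de>0$ let $\mathsf D$ be the disc $|x-\de e_1|\leq\de/2$ and
\[
\zeta=\de^{-2}c(0,z)^{-1/2}(x-\de e_1)\,,\qquad Q=(x_1/\de)^{N+1}\de^{-4}V(\zeta)\,.
\]
Thus $Q$ is a polynomial in $x$, it vanishes to order $N$, and its coefficients are $O(\de^{-N-13})$. Extending functions by a fixed cutoff, we define the symmetric fields
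\[
w=R_{N+13}(Q,0)\,,\qquad w_*=R_{N+1}(x_1^{N+1},0)\,.
\]
Both $D\Phi(u)w$ and $D\Phi(u)w_*$ vanish to order $N$. For $x\in\mathsf D$ we have
\[
\tilde W:=\rho\,DW(u)w=\rho Q+O(\de)\,,\qquad W_*:=\rho\,DW(u)w_*=x_1^{N+1}+O(\de^{N+2})\,.
\]
For each $z$ we consider the following operators on $\mathsf D$, with Dirichlet conditions:
\[
H_n=\tilde W-(n\phi'(z))^{-2}S_2\,,\qquad n\neq0\,.
\]
The function $\phi'$ is determined by the next lemma. In the rest of this section brackets denote the inner product of $L^2(\mathsf D)$.

\begin{lemma}
\label{lem:well}
For small $\de$ there is an even function $\phi'=1+o(1)$, such that for each $z$ the lowest eigenvalue of $H_1$ is $0$. Let $\ps$ be the positive normalised eigenfunction. Then $E=-2\phi'^{-3}\langle S_2\ps,\ps\rangle$ is comparable to $\de^{-4}$. The inverse of $H_1$ on $\ps^\perp$, and the inverse of $H_n$ for each fixed $|n|\geq2$, have norm $O(\de^4)$. All derivatives of $\phi'$ and $\ps$ are bounded by powers of $\de^{-1}$.
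\end{lemma}

\begin{proof}
We use the variable $\zeta$ and treat $\phi'\in[\frac12,2]$ as a parameter. The coefficients of $\de^4S_2$ converge uniformly to those of $\Delta$. Up to $O(\de^5)$ the function $\de^4\tilde W$ is the product of $V$ and a factor that lies between two positive constants and tends to $1$ locally uniformly. By the min-max principle the eigenvalues of $\de^4H_n$ converge to those of $V-(n\phi')^{-2}\Delta$, uniformly in $z$ and $\phi'$.

The ground state concentrates in bounded sets of $\zeta$ and has bounded energy, so $\de^4E$ lies between two positive constants. The derivative of the lowest eigenvalue of $H_1$ with respect to $\phi'$ is $-E$. Hence this eigenvalue vanishes for a unique $\phi'(z)$, and $\phi'(z)\to1$. The bounds for the inverses follow from the choice of $V$. The bounds for the derivatives follow by differentiating the eigenvalue equation and using elliptic estimates, because all derivatives of the coefficients are bounded by powers of $\de^{-1}$.
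\end{proof}

\subsection{Asymptotic classes}
Let $\phi(z)=\int_0^z\phi'$. We choose $\la_0(\de)\leq e^{1/\sqrt\de}$ growing faster than any power of $\de^{-1}$. By a diagonal argument it can be taken to grow so slowly that the finitely many flat functions discarded in \eqref{eq:S} are $O(\la_0^{-\infty})$ on $|x|\leq2\de$, together with all their derivatives. Then we choose $\la\in[\la_0,\la_0+2]$ with $\la\phi(2\pi)\in2\pi\Z$, so that $e^{i\la\phi}$ is periodic.

Let $\mc A^k$, $k\in\R$, consist of the families of smooth functions of $(t,x,z)$, defined for small $\de$, whose $C^j$-norms are $O(\la^{-k+\ep})$ for all $j$ and all $\ep>0$. We say that such a family has \emph{order} $k$. It is \emph{negligible} if it has every order. Powers of $\de^{-1}$, and hence $w$, $\phi'^{\pm1}$ and $E^{\pm1/2}$, have order $0$. Let $\mc B^k\subset\mc A^k$ consist of the families supported in $x\in\mathsf D$ that are negligible on $|x-\de e_1|\geq\ep\de$ for each $\ep>0$.

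We work with formal sums of such families whose orders tend to infinity. Two sums are identified if the orders of the differences of their partial sums tend to infinity. Any such sum can be truncated with an error of arbitrarily high order.

On $|x-\de e_1|\geq\ep\de$ we have $\tilde W\geq\de^{-4}$ for small $\de$. Agmon's estimate \cite{Agmon1982} shows that solutions of $H_na=0$ in this region decay like $e^{-c\ep/\de}$ over a distance $\ep\de$, and this is negligible. Derivatives are controlled by elliptic estimates and interpolation. After a cutoff near $\p\mathsf D$ we thus have $\ps\in\mc B^0$, and the inverses in Lem.~\ref{lem:well} preserve $\mc B^k$.

On the amplitude of $ae^{in\la\phi}$, $n\neq0$, the operator $\p_z$ acts as $in\la\phi'+\p_z$. Its inverse is given by a Neumann series and maps $\mc B^k$ to $\mc B^{k+1}$. In this way formal operators act on amplitudes, and we write $\mc S_{U,n}$ for the action of $\mc S_U$. Amplitudes of real symmetric scalar functions satisfy
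\begin{equation}
\label{eq:sym}
a(x,-z)=\overline{a(x,z)}\,,
\end{equation}
and we only consider such scalar amplitudes. Finally we put $U^0=u+\la^{-2}w$.

\begin{lemma}
\label{lem:solve}
\begin{enumerate}
\item If $|n|\geq2$ and $U-U^0\in\mc A^3$, then $\mc S_{U,n}$ has a linear right inverse mapping $\mc B^{k+2}$ to $\mc B^k$.
\item There is $a^0\in E^{-1/2}\ps+\mc B^1$ with $\mc S_{U^0,1}a^0\in\mc B^4$.
\item For $F\in\mc B^{k+3}$ there are $a\in\mc B^k$ and a real constant $\tau\in\mc A^{k+3}$, depending $\R$-linearly on $F$, such that $\mc S_{U^0,1}a+\tau W_*a^0=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:S} the operator $\la^2\mc S_{U,n}-H_n$ raises the order by one. So (1) follows from a Neumann series.

For $n=1$ we need the next term. Up to terms that raise the order by four, $\mc S_{U^0}$ is the sum of $\mc S_u$ and $\la^{-2}D\mc S_uw$, the derivative being taken with respect to $U$. Both $\mc S_u$ and $D\mc S_uw$ are real and self-adjoint, so their actions on amplitudes are series in $(i\la)^{-1}$ with real coefficients. Hence
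\[
\la^2\mc S_{U^0,1}=H_1+i\la^{-1}H'+(\text{terms raising the order by two})\,,
\]
with a real, skew-adjoint differential operator $H'$. The only term of $H'$ that contains $\p_z$ comes from $S_2(i\la\phi'+\p_z)^{-2}$ and equals $-2\phi'^{-3}S_2\p_z$. So $b\mapsto\langle H'(b\ps),\ps\rangle$ is a real skew-adjoint operator of first order on the circle, with leading coefficient $E$. This determines it:
\[
\langle H'(b\ps),\ps\rangle=E^{1/2}\p_z(E^{1/2}b)\,.
\]
In particular $H'(E^{-1/2}\ps)\perp\ps$, and $a^0=(1-i\la^{-1}H_1^{-1}H')(E^{-1/2}\ps)$ satisfies (2).

For (3) write $F=\la^{-3}\tilde F$ and $\tau=\la^{-3}\tilde\tau$. We first solve
\[
i\,\p_z(E^{1/2}b)+\tilde\tau E^{-1}\langle W_*\ps,\ps\rangle=E^{-1/2}\langle\tilde F,\ps\rangle\,.
\]
By \eqref{eq:sym} the right hand side has real mean. The function $\langle W_*\ps,\ps\rangle$ is even, positive and comparable to $\de^{N+1}$. So there is a unique real $\tilde\tau$ for which the solutions are periodic. The solution with $b(0)=0$ satisfies \eqref{eq:sym}, and $\tilde\tau,b$ have order $k$. Then
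\[
a=b\ps+\la^{-1}H_1^{-1}\big(\tilde F-iH'(b\ps)-\tilde\tau W_*E^{-1/2}\ps\big)
\]
solves the equation up to an error in $\mc B^{k+4}$. We iterate this and sum the resulting series.
\end{proof}

\section{Geodesics with Smooth Endpoints}
\label{sec:main}

We can now add one wave to a flow in $\mc C_\infty$.

\begin{proposition}
\label{prop:wave}
Let $u\in\mc C_\infty$ and $q<K<r\leq N$. There are $u_\de\in\mc C_N$ such that, as $\de\to0$,
\[
u_\de\to u\text{ in }H^q\,,\qquad\ph_{u_\de}(1)\to\ph_u(1)\text{ in }H^N\,,\qquad\|\ph_{u_\de}(t)-\on{Id}\|_{H^r}\to\infty\,.
\]
The last limit is uniform for $t$ in compact subsets of $(0,1)$.
\end{proposition}

\begin{proof}
We use the notation of Sect.~\ref{sec:guide} and look for a solution of the form
\[
\ph=\ph_U+D\ph_U\,Y\,,\qquad U=U^0+\tau w_*+v\,,\qquad Y=\sum_{n\in\Z}Y_ne^{in\la\phi}\,.
\]
Here $\tau$ is a real constant, $v$ is divergence-free, and $v$ and $Y$ are real and symmetric. The amplitudes $Y_n$, $n\neq0$, belong to the classes $\mc B^k$, vanish at $t=0,1$, and their orders tend to infinity with $|n|$. The fields $v$ and $Y_0$ belong to the classes $\mc A^k$, and $Y_0(0)=\dot Y_0(0)=0$. Nothing is prescribed for $Y_0(1)$. We denote by $\Phi(U,Y_0)$ the pair computed from the diffeomorphisms $\ph_U+D\ph_UY_0$ and the vorticity $\on{curl}U$.

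{\bfseries Step 1.} The iteration. \\
A \emph{state} is a tuple $(\tau,v,a,Y)$ as above, with a scalar amplitude $a$. Two states are \emph{$k$-close} if their differences have the following orders.
\[
\begin{array}{c|cccccc}
\text{component}&\tau&v&a&Y_{\pm1}&Y_n,\ |n|\geq2&Y_0\\ \hline
\text{order}&3+k&\frac{13}4+k&k&K+k&K+\frac12+k&K+1+k
\end{array}
\]
The base state has $\tau=0$, $v=0$, $a=0$ and $Y=2\la^{-K}\on{Re}I_{U^0}(a^0e^{i\la\phi})$. Let $\nu=\min(K-\frac52,\frac14)>0$. We consider the states that are $\nu$-close to the base state.

Given such a state, let $(f,\dd)$ be defined by \eqref{eq:nonlin} with background $U$, and let $f_n,\dd_n$ be its harmonics. For $n\neq0$ each term of $\dd_n$ has a factor from a nonzero harmonic of $Y$, so $\dd_n$ vanishes at $t=0,1$. The function $\dd_0$ vanishes to second order at $t=0$. It has mean zero, because the three-form $\dd$ is exact and the exterior derivative preserves harmonics. For $n\neq0$ let $F_n$ and $G_n$ be the $n$-th amplitudes of $F_U(f,\dd)$ and $G_U(f,\dd)$.

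The new state $(\tau^+,v^+,a^+,Y^+)$ is defined as follows. Let $Y_0^+$ be the solution of \eqref{eq:lin} with background $U$ and right hand side $(f_0,\dd_0)$, given by Lem.~\ref{lem:linear}(1). Let $(\tau^+,a^+)$ be the solution from Lem.~\ref{lem:solve}(3) with right hand side
\begin{equation}
\label{eq:rhs}
\la^KF_1-\mc S_{U^0,1}a^0-\big[(\mc S_{U,1}-\mc S_{U^0,1})(a^0+a)-\tau W_*a^0\big]\,.
\end{equation}
With $I_U$ acting on the amplitude of the relevant harmonic, put
\begin{align*}
Y_1^+&=\la^{-K}I_U(a^0+a^+)+G_1\,,&Y_n^+&=I_U\mc S_{U,n}^{-1}F_n+G_n\quad(n\geq2)\,,\\
Y_{-n}^+&=\overline{Y_n^+}\,,&v^+&=-R_N\big(\Phi(U,Y_0)-\Phi(u)-D\Phi(u)(U-u)\big)\,.
\end{align*}

Suppose that we have a fixed point. Then $\mc S_{U,1}(a^0+a)=\la^KF_1$. By \eqref{eq:reduced} all harmonics of \eqref{eq:lin}, \eqref{eq:nonlin} are satisfied, and so $\ph$ is a formal solution of \eqref{eq:euler}. Moreover $\Phi(u)$ and $D\Phi(u)(U-u-v)$ vanish to order $N$. The equation $v=v^+$ therefore implies that $\Phi(U,Y_0)$ vanishes to order $N$.

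{\bfseries Step 2.} The iteration maps $k$-close states to $(k+\nu)$-close states, for $k\geq\nu$. \\
A factor $\la$ only arises when $\p_z$ falls on an exponential. This does not happen in $f_x$. It happens at most once in each term of $f_z$, and also of $\dd$, since $\dd$ is a sum of wedge products. The factor $\p_z^{-1}$ in $F_U$ and $G_U$ compensates for this loss. The product of two harmonics $\pm1$ does not contribute to the harmonics $\pm1$. Hence the nonlinear terms have the orders
\[
F_1,G_1:\ 2K+\tfrac12\,,\qquad F_n,G_n\ (n\geq2):\ 2K\,,\qquad f_0,\dd_0:\ 2K-1\,.
\]
For two $k$-close states the differences of these terms have orders that are larger by $k$. Here and below we use that everything depends smoothly on $U$, and that the difference of the backgrounds has order $3+k$.

We now go through the differences of the new states. For $Y_0^+$ we get the order $2K-1+k\geq K+1+k+\nu$. For $Y_n^+$, $n\geq2$, Lem.~\ref{lem:solve}(1) gives $2K-2+k\geq K+\frac12+k+\nu$. Since $U-u\in\mc A^2$, the difference of $v^+$ has order $\min(5,K+1)+k\geq\frac{13}4+k+\nu$.

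In \eqref{eq:rhs} the first term contributes the order $K+\frac12+k\geq3+k+\nu$. By \eqref{eq:S}, changing $U$ by a field $\dot U$ changes $\mc S_{U,1}$ by $\rho\,DW(u)\dot U$, up to terms of order one higher than that of $\dot U$. Thus the leading contribution of a change in $\tau$ cancels in the square bracket. The remaining terms of the bracket have order at least $3+k+\nu$, because $U-U^0\in\mc A^{3+\nu}$, $a\in\mc B^\nu$ and $\frac{13}4\geq3+\nu$. By Lem.~\ref{lem:solve}(3) the differences of $\tau^+$ and $a^+$ have the orders $3+k+\nu$ and $k+\nu$. Consequently the difference of $Y_1^+$ has order $K+k+\nu$. This proves the claim.

The same count, together with Lem.~\ref{lem:solve}(2) and $v^+\in\mc A^4$, shows that the image of the base state is $\nu$-close to the base state. So the iterates of the base state converge, as formal sums, to a fixed point.

{\bfseries Step 3.} An exact solution. \\
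Let $J$ be large. We truncate the formal solution, keeping the symmetry and the conditions at $t=0,1$, and obtain a family $\ph^a$ with finitely many harmonics. If we keep enough terms, then $\ph^a$ satisfies \eqref{eq:euler} up to $O(\la^{-J})$ in $C^1$, and the derivatives of $\Phi(U,Y_0)$ of order $\leq N$ have order $J$ on $\ga$. We have
\begin{equation}
\label{eq:end}
\ph^a(0)=\on{Id}\,,\qquad\ph^a(1)-\ph_u(1)\in\mc A^2\,.
\end{equation}
Let $\tilde u=\mathbb P\dot\ph^a(0)$ and $h=\la^{-1}$. As $K>q>s$, we have $\tilde u\to u$ in $H^q$ and $|\tilde u-u|_{l,h}\to0$ for all $l$. In particular $\tilde u\in\mc O$ for small $\de$.

The field $\dot\ph^a\circ(\ph^a)^{-1}$ has bounded gradient. It solves the Euler equations, with a bounded pressure, up to errors $O(\la^{-J})$ in the momentum equation and in the divergence. The $L^2$-energy estimate and Gronwall's inequality show that it is within $O(\la^{-J/2})$ in $L^2$ of the exact solution with initial value $\tilde u$. Applying Gronwall's inequality to the flows gives $\ph^a-\ph_{\tilde u}=O(\la^{-J/2})$ in $H^1([0,1],L^2)$.

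On the other hand both $\ph^a$ and $\ph_{\tilde u}$ are $O(\la^l)$ in $H^1([0,1],H^{s+l})$, the latter by Lem.~\ref{lem:uniform}. We interpolate. Given $j$ and $J'$, we can choose $J$ so large that
\begin{equation}
\label{eq:stab}
\ph^a-\ph_{\tilde u}=O(\la^{-J'})\quad\text{in }H^1([0,1],H^j)\,.
\end{equation}

Fix $m=s+l>N+3$. The nonzero harmonics vanish on $|x|<\de/2$, and $\on{curl}\tilde u=\on{curl}U$ there. So for large $j$ and $J'$ the Taylor polynomial of $\Phi(\tilde u)$ of degree $N$ along $\ga$ is $O(h^{m+6})$ in $H^m$. Prop.~\ref{prop:tune} gives $u_\de\in\mc C_N$ with $\|u_\de-\tilde u\|_{H^m_h}=O(h^{m+6})$. Then $u_\de-\tilde u\to0$ in $H^m$, and by Lem.~\ref{lem:uniform} also $\ph_{u_\de}-\ph_{\tilde u}\to0$ in $H^1([0,1],H^m)$. Together with \eqref{eq:end} and \eqref{eq:stab} this proves the first two limits.

For the third limit it is enough to consider $\ph^a(t)$. The amplitude of its first harmonic is $\la^{-K}\mathsf b(t)+\mc B^{K+\nu}$, where $\mathsf b(t)$ is obtained from $E^{-1/2}\ps\,(e(t),0)$ by a matrix that is bounded and has bounded inverse. Since $e$ has no zeros in $(0,1)$, we have $\|\mathsf b(t)\|_{L^2}\gtrsim\de^2$ on compact subintervals. We pair $\ph^a(t)-\on{Id}$ with $\mathsf b(t)e^{i\la\phi}$, whose $H^{-r}$-norm is $O(\la^{-r+\ep})$. The other harmonics contribute negligibly, by integration by parts in $z$. Hence $\|\ph^a(t)-\on{Id}\|_{H^r}\gtrsim\la^{r-K-\ep}$ for each $\ep>0$. This tends to infinity for $\ep<r-K$.
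\end{proof}

The following theorem contains both statements of the introduction.

\begin{theorem}
\label{thm:main}
Let $q>\frac52$. There is a sequence of smooth $u_j\in\mc U$, converging in $H^q$ to some $u\in\mc U$, such that $\ph_{u_j}(1)\to\ph_u(1)$ in $C^\infty$ and $\ph_u(t)\notin H^r$ for all $0<t<1$ and $r>q$. For $r>q$ the sequence $u_j$ is unbounded in $H^r$, and the Eulerian velocity of $\ph_u$ does not lie in $H^r$ at any time $t\in[0,1]$. The field $u$ can be chosen arbitrarily close to $\bar u$ in $H^q$.
\end{theorem}

\begin{proof}
For $j\geq3$ let $\mc V_j$ be the set of all $v\in\mc O\cap H^q$ with
\[
\|\ph_v(t)-\on{Id}\|_{H^{q+1/j}}>j\qquad\text{for all }t\in[\tfrac1j,1-\tfrac1j]\,,
\]
where the norm is allowed to be infinite. This norm is a lower semicontinuous function of $(t,v)\in[0,1]\x(\mc O\cap H^q)$. Hence $\mc V_j$ is open in $H^q$.

Let $u_2=\bar u$, and let $\mathsf K_2\subset\mc O$ be a closed $H^q$-ball around it. Suppose that $u_{j-1}\in\mc C_\infty$ is the centre of a closed $H^q$-ball $\mathsf K_{j-1}$. We apply Prop.~\ref{prop:wave} with $K=q+\frac1{2j}$, $r=q+\frac1j$ and $N\geq q+j$. By Cor.~\ref{cor:tune}(2) we can approximate the result in $H^N$ by elements of $\mc C_\infty$. Using Lem.~\ref{lem:EM} we obtain $u_j\in\mc C_\infty\cap\mc V_j$ in the interior of $\mathsf K_{j-1}$ with
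\[
\|\ph_{u_j}(1)-\ph_{u_{j-1}}(1)\|_{H^j}\leq2^{-j}\,.
\]
We then choose a closed ball $\mathsf K_j\subset\mathsf K_{j-1}\cap\mc V_j$ around $u_j$ of radius at most $2^{-j}$.

The sequence $u_j$ converges in $H^q$ to some $u\in\bigcap_j\mc V_j$. The endpoints $\ph_{u_j}(1)$ converge in each Sobolev space, and their limit is $\ph_u(1)$. Since $u\in\mc V_j$ for all $j$, we have $\ph_u(t)\notin H^r$ for $0<t<1$ and $r>q$.

Suppose that the Eulerian velocity lies in $H^r$, $r>q$, at some time. By persistence of regularity, applied backwards in time, we get $u\in H^r$, and then $\ph_u(t)\in H^r$ for all $t$ by Lem.~\ref{lem:EM}. This is a contradiction. In particular $u\notin H^r$, and so the sequence $u_j$ is unbounded in $H^r$.
\end{proof}

\begin{remark}
The $L^2$-norm of $\bar u$ can be made $O(r_0^2)$, so there are arbitrarily short geodesics with these properties. Their endpoints are necessarily conjugate. Otherwise the exponential map would have a smooth local inverse commuting with small translations, and as in \cite{Bruveris2017} this inverse would map the smooth endpoint to a smooth velocity. We do not claim that the geodesics are minimising. The translations and the reflection of $\T^3$ were used in Prop.~\ref{prop:tune} and Lem.~\ref{lem:solve}, and general three-manifolds are not treated here.
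\end{remark}

\end{document}
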